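# Vortex Fugacity and Vortex Formation in the Two-Dimensional Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the Gaussian fluctuation factor of an isolated vortex in a homogeneous two-dimensional Bose gas at finite temperature. The factor is real and grows as a power of the system size. Its amplitude fixes the vortex fugacity, which is usually fitted or estimated from the zero-temperature core energy. We express the fugacity as a convergent integral over Bogoliubov phase shifts. At low temperature we obtain it in closed form for an arbitrary equation of state. The core free energy contains the universal term $-\frac52\zeta(3)T^3\ln T$, and its $T^3$ term is determined by the zero-temperature vortex energy. Above the chemical potential, the prefactor of the contact gas follows the power law $T^{0.23}$. Combined with the standard kinetics of vortex pairs, these results give a nucleation rate with no adjustable parameter.

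## I. Introduction

A two-dimensional Bose gas has no condensate at nonzero temperature [1], but it is superfluid below the transition of Berezinskii, Kosterlitz and Thouless (BKT) [2], as experiments on atomic gases have confirmed [3]. The theory of this transition has two inputs, the superfluid density $\rho_s$ and the vortex fugacity $z$. The same two quantities control the decay of a superflow by vortex nucleation [4,5].

Of the two, $\rho_s$ is well understood. For $z$ one commonly uses the Boltzmann factor of the mean-field core energy [6,7], leaving the prefactor undetermined. This remains so in recent work [8]. Thermal vortex energies and densities have been studied numerically [9], the zero-temperature determinant was sketched in Ref. [10], and a renormalized determinant has recently been constructed for a vortex of the classical field [11]. Phonon scattering by a vortex has a long history [12,13]. To our knowledge, none of these works determines the thermal prefactor of the quantum gas.

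Calzetta, Ho and Hu [14] posed this problem in the Euclidean formalism. They wrote the weight of a vortex in a patch of size $\Lambda$ in terms of a fluctuation factor $K_1$, estimated $K_1\sim1$, and argued that it is complex. They took its imaginary part as the rate of vortex formation. The negative mode needed for this is excluded by the known stability of the unit vortex [15], but the problem of computing $K_1$ remains.

Here we compute it. Energies and temperatures are in units of $mc^2$ and lengths in units of $\xi=\hbar/mc$, where $c$ is the speed of sound. We find that the fugacity per unit area is
$$
z=\rho\,e^{-F_c/T},\qquad F_c=E_c-\int_0^\infty\frac{b(\omega)\,d\omega}{e^{\omega/T}-1}. \tag{1}
$$
Here $\rho$ and $E_c$ are the density and the core energy at $T=0$, and $b$ is the subtracted sum of phase shifts in Eq. (18). For $T\ll1$ and any equation of state,
$$
F_c=E_c-\frac{\zeta(3)}2T^3\left[5\ln\frac T2+\frac{17}2+5\frac{\zeta'(3)}{\zeta(3)}-\eta\right], \tag{2}
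$$
up to $T^5$ times logarithms. The number $\eta$, defined in Eq. (8), depends only on the static vortex energy. For contact interactions and $T\gg1$,
$$
z=e^{C}\rho\;T^{\,e_0-1/2}\,e^{-\pi\rho e_0/T},\qquad e_0\simeq0.728, \tag{3}
$$
where $C$ is a pure number independent of coupling and temperature.

Section II sets up the model, and Sec. III reduces the path integral to a product over modes. In Sec. IV we count these modes. Section V derives Eq. (1) and applies it to the lifetime of a superflow. Equations (2) and (3) are derived in Sec. VI, and Sec. VII discusses their scope.

## II. Model

With $\hbar=m=k_B=1$, the Hamiltonian is
$$
H=\int d^2x\left[\tfrac12|\nabla\Psi|^2+W(|\Psi|^2)-\mu|\Psi|^2\right], \tag{4}
$$
where $W$ is smooth and $W''>0$. The uniform state has $W'(\rho)=\mu$ and $c^2=\rho W''(\rho)$. Its excitations have energy $\epsilon(k,\mu)=(c^2k^2+k^4/4)^{1/2}$.

We set $c=1$ at the given $\mu$. A subscript $\mu$ denotes a derivative with the units held fixed. Thus $\rho_\mu=\rho$ and $\rho_{\mu\mu}=(1-2u)\rho$, where $u=d\ln c/d\ln\rho$. The Gaussian approximation requires $\rho\gg1$, $T\ll\rho$ and $\rho-\rho_s\ll\rho$. It places no other restriction on $T$.

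The vortex is $\Psi=f(r)e^{i\varphi}$, with the usual increasing profile and density $n=f^2$:
$$
-f''-\frac{f'}r+\frac f{r^2}+Uf=0,\qquad U=2[W'(n)-\mu]. \tag{5}
$$
Far from the core the local chemical potential is $\mu-1/2r^2$. Therefore, up to $O(r^{-4})$,
$$
n=\rho\Big(1-\frac1{2r^2}\Big),\qquad \frac1{W''(n)}=n\Big(1+\frac u{r^2}\Big). \tag{6}
$$

Let $E(r)$ be the value of $H$ inside radius $r$, measured from the uniform state. It equals $\pi\rho\ln r+{\rm const}+O(r^{-2})$. Because the vortex is stationary, up to $O(r^{-2})$,
$$
E_\mu(r)=\int_{|x|<r}(\rho-n)\,d^2x,\qquad E_{\mu\mu}(r)=\int_{|x|<r}(\rho-n_\mu)\,d^2x. \tag{7}
$$
These grow as $\pi\rho\ln r$ and $\pi\rho(1-2u)\ln r$, respectively, so we may define
$$
\eta=\lim_{r\to\infty}\left[\frac{E_\mu(r)+E_{\mu\mu}(r)}{\pi\rho}-2(1-u)\ln r\right]. \tag{8}
$$

For the contact gas of Ref. [14], $W=gn^2/2$, $\mu=g\rho$ and $u=1/2$. The vortex energy is $E=\pi\rho[\ln(r\sqrt\mu)+e_0]$, with $e_0=\ln(1.464\sqrt2)$ [6]. Differentiating in $\mu$, and in $g$ at fixed $\rho$, gives
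$$
\frac{E_\mu}{\pi\rho}=\ln r+e_0+\tfrac12,\qquad \frac{E_{\mu\mu}}{\pi\rho}=\tfrac12,\qquad \eta=e_0+1,\qquad g^2\!\int(n-\rho)^2d^2x=\pi. \tag{9}
$$

## III. Euclidean Action

Our patch is a disc of radius $R$, much larger than both $\xi$ and the thermal wavelength. The fluctuation $\delta\Psi$ vanishes on its rim. The Euclidean action of the fluctuation is $\int_0^\beta d\tau\,(\int d^2x\,\delta\Psi^*\partial_\tau\delta\Psi+H_2)$, where $H_2$ is the second variation of $H$ and $\beta=1/T$.

We first recall why $H_2$ is positive, following Ref. [15]. For $j\ge1$ take $\delta\Psi=e^{i\varphi}(A\cos j\varphi-iB\sin j\varphi)$ or a rotated copy. For $j=0$ take $\delta\Psi=e^{i\varphi}(A+iB)$. Then $H_2$ is a sum of positive multiples of
$$
Q_j=\int r\,dr\left[A'^2+B'^2+\Big(\frac{j^2+1}{r^2}+U\Big)(A^2+B^2)-\frac{4j}{r^2}AB+4nW''A^2\right]. \tag{10}
$$
We integrate by parts, using Eq. (5) for $j=0$ and the translation mode $(A,B)=(f',f/r)$ for $j=1$:
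$$
\begin{aligned}
Q_0&=\int r\,dr\left\{f^2\big[(A/f)'\big]^2+f^2\big[(B/f)'\big]^2+4nW''A^2\right\},\\
Q_1&=\int r\,dr\left\{f'^2\big[(A/f')'\big]^2+\frac{f^2}{r^2}\big[(rB/f)'\big]^2+\frac{2ff'}{r^3}\Big(\frac A{f'}-\frac{rB}f\Big)^2\right\}.
\end{aligned} \tag{11}
$$
For $j\ge2$, the inequality $2AB\le A^2+B^2$ gives
$$
Q_j-Q_1\ge(j-1)^2\int(A^2+B^2)\,\frac{dr}r. \tag{12}
$$

The operator for which Ref. [14] reports a negative eigenvalue is the $B$ part of $Q_0$, which is the integral of a square. That eigenvalue is an artifact of the approximate profile and the Bohr–Sommerfeld estimate used there.

Since $H_2>0$, the fluctuations are oscillators with real frequencies $\omega_l>0$. Let $\omega_l^{(0)}$ be the frequencies without the vortex. The product over Matsubara frequencies gives
$$
\frac{Z_1}{Z_0}=e^{-\beta(\pi\rho\ln R+E_c)}K,\qquad K=\frac{\prod_l(1-e^{-\beta\omega_l^{(0)}})}{\prod_l(1-e^{-\beta\omega_l})}. \tag{13}
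$$
The zero-point energy does not depend on $T$ and has been included in $\rho$ and $E_c$. We compute it for the contact gas in Sec. VI B. The factor $K$ plays the role of $\Lambda^2K_1$ in Ref. [14].

## IV. Linear Perturbation

Write the phase and density perturbations as $\theta(r)$ and $i\sigma(r)$, each multiplied by $e^{i(j\varphi-\omega t)}$. The continuity and Bernoulli equations become
$$
\mathcal A\theta=\Big(\omega-\frac j{r^2}\Big)\sigma,\qquad \mathcal K\sigma=\Big(\omega-\frac j{r^2}\Big)\theta, \tag{14}
$$
where
$$
\mathcal A\theta=-\frac1r(rn\theta')'+\frac{j^2n}{r^2}\theta,\qquad \mathcal K\sigma=W''(n)\sigma+\frac1{4n}\mathcal A\Big(\frac\sigma n\Big).
$$
At large $r$ there is one propagating wave, with wave number $k(\omega)$, and one evanescent wave. The regular solution that does not grow exponentially behaves as $J_{|j|}(kr)\cos\delta_j-Y_{|j|}(kr)\sin\delta_j$. We take $\delta_j(\omega)$ continuous, with $\delta_j(0)=0$.

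For $j=s=\pm1$, translation and Galilean invariance give the solution through first order in $\omega$:
$$
\theta=\frac1r+s\omega r+O(\omega^2),\qquad \sigma=-sn'+O(\omega^2). \tag{15}
$$
To verify it, use $\mathcal A(1/r)=n'/r^2$, $\mathcal Ar=-n'$ and $\mathcal Kn'=1/r^3$. The last identity is the derivative of Eq. (5).

The condition $\theta(R)=0$ now yields one mode in the channel $j=-1$, with $\omega_0\simeq1/R^2$. This is the precession of the vortex. No other channel has a mode with $\omega\ll1/R$. For $j=0$ the static solution is constant. For $|j|\ge2$ it grows as $r^{|j|}$, because a decaying solution would contradict Eq. (12).

The remaining modes are shifted levels of the uniform gas. Let $\delta N(\omega)$ be the change in their number below $\omega$, averaged over the level spacing. A fixed channel contributes $\delta_j/\pi$, since the wall adds the same phase with and without the vortex, up to $O(1/R)$. This is the method of Beth and Uhlenbeck [16].

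The sum of the $\delta_j$ diverges, however, and its finite part is the quantity we need. We therefore use phase shifts only for $|j|\le M$, and take $R\to\infty$ before $M\to\infty$. Modes with $|j|>M$ stay in the region where the flow varies slowly, and can be counted by their phase-space volume.

Let $\phi$ be the angle between the momentum $\mathbf p$ and the radius, so that $j=rp\sin\phi$. The local dispersion relation is
$$
\omega=\epsilon\Big(p,\mu-\frac1{2r^2}\Big)+\frac{p\sin\phi}r .
$$
We expand the step function that counts states in powers of $1/r$. The first order is odd in $\phi$ and cancels. The second order is integrated over $M/(p|\sin\phi|)<r<R$, giving
$$
\delta N_{>M}=\frac1{4\pi}\int p\,dp\,d\phi\,\ln\frac{Rp|\sin\phi|}M\left[\epsilon_\mu\,\delta(\omega-\epsilon)+p^2\sin^2\!\phi\;\delta'(\omega-\epsilon)\right]. \tag{16}
$$
Higher orders, gradient corrections and the discreteness of $j$ give terms that vanish as $M\to\infty$.

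The angular averages of $\ln|\sin\phi|$ and $\sin^2\!\phi\,\ln|\sin\phi|$ are $-\ln2$ and $\frac14-\frac12\ln2$. With a dot denoting $d/d\omega$, we obtain
$$
\delta N_{>M}=a\ln\frac{kR}{2M}+\frac{k^2\dot k^2}4+\frac18\frac{d(k^3\dot k)}{d\omega},\qquad a(\omega)=\frac{k\dot k\,\epsilon_\mu}2+\frac14\frac{d(k^3\dot k)}{d\omega}. \tag{17}
$$
Hence $\delta N=a(\omega)\ln R+b(\omega)$, where
$$
b(\omega)=\lim_{M\to\infty}\left[\frac1\pi\sum_{|j|\le M}\delta_j-a\ln\frac{2M}k\right]+\frac{k^2\dot k^2}4+\frac18\frac{d(k^3\dot k)}{d\omega}. \tag{18}
$$
The limit exists because the same phase-space count applies between any two large values of $M$.

The last two terms in Eq. (18) would be missed by simply truncating the sum. As a test, apply the same procedure to a free particle around a flux $0<\Phi<1$. The phase shifts contribute $-\Phi/2$ and the large-$j$ region contributes $\Phi^2/2$. Their sum is the known exact result $-\Phi(1-\Phi)/2$ [17].

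## V. Lifetime of the Superflow

The precession mode contributes $T/\omega_0=TR^2$ to $K$. For the other modes we integrate $\ln(1-e^{-\beta\omega})$ against $d\,\delta N$ by parts. With $n_B=(e^{\beta\omega}-1)^{-1}$,
$$
K=TR^{\,2+\beta\pi(\rho-\rho_s)}\exp\left[\beta\int_0^\infty n_B\,b\,d\omega\right][1+o(1)]. \tag{19}
$$
The discreteness of the lowest levels does not affect this result, because their relative shifts are $O(1/R)$. By Eq. (17), the coefficient in the exponent of $R$ is
$$
\rho-\rho_s=\frac1\pi\int_0^\infty n_B\,a\,d\omega=\int\frac{d^2k}{(2\pi)^2}\left[n_B\,\epsilon_\mu-\frac{k^2}2\,\dot n_B\right]. \tag{20}
$$
The first term is the thermal decrease of the density at fixed $\mu$. The second is Landau's normal density. Thus $K_1$ is not of order one. It carries the power of the system size that replaces $\rho$ by $\rho_s$ in the vortex energy, as expected from Ref. [18].

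To extract the fugacity, we compare with a point vortex at position $\mathbf X$. Including its image in the rim, its weight is
$$
\frac{Z_1}{Z_0}=z\int d^2X\,\exp\left[-\beta\pi\rho_s\Big(\ln R+\frac{X^2}{R^2}\Big)\right]. \tag{21}
$$
The Gaussian integral equals $TR^2/\rho_s$. Comparison with Eqs. (13) and (19) gives Eq. (1). The difference between $\rho$ and $\rho_s$ in the prefactor is beyond Gaussian order. That prefactor is the Landau-level degeneracy of a vortex [19], one state per atom.

The weight (19) is real, so an isolated vortex gives the gas at rest no imaginary free energy. An imaginary part does appear when the superfluid moves with a small velocity $v$ relative to the excitations. For the rest of this section we adopt the standard description of that situation [4,5], without rederiving it. Well-separated vortices have independent fugacities, interact through $\rho_s$, and diffuse under the friction of the excitations.

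The density of pairs with separation $(r,\phi)$ is then $z^2\exp[-\kappa(\ln r-vr\cos\phi)]$, where $\kappa=2\pi\rho_s/T\gg1$. The saddle is at $r=1/v$, $\phi=0$, and its two curvatures are $\mp\kappa v^2$. Langer's imaginary part and the Kramers flux, both per unit area, are
$$
|{\rm Im}\,F|=\frac{\pi T}{\kappa v^2}\,z^2(ev)^\kappa,\qquad \Gamma=2Dz^2(ev)^\kappa. \tag{22}
$$

The diffusion constant of one vortex is $D=T\alpha/(2\pi\rho)^2$. The friction coefficient $\alpha$ follows from the transport cross section $(2/k)\sum_j\sin^2(\delta_{j+1}-\delta_j)$ [12]. Inserting Eq. (1), we obtain
$$
\Gamma=\frac{\alpha T}{2\pi^2}\,e^{-2F_c/T}(ev)^\kappa,\qquad
\alpha=\frac1{2\pi}\int_0^\infty d\omega\,k^2(-\dot n_B)\sum_j\sin^2(\delta_{j+1}-\delta_j). \tag{23}
$$
One set of phase shifts therefore determines both the statistical and the kinetic part of the prefactor.

## VI. Computing the Core Free Energy

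### A. Low temperature

The terms of $\delta_j$ linear in $k$ are odd in $j$ and cancel in Eq. (18). We therefore need every channel through order $k^2$. We obtain these terms by matching a near zone $r\ll1/k$ to a far zone $r\gg1$.

In the far zone we eliminate $\sigma$ from Eq. (14), use Eq. (6), and put $\chi=\sqrt{n/\rho}\,\theta$. This gives
$$
\chi''+\frac{\chi'}r+\left[k^2-\frac{\nu^2}{r^2}+\frac{j^2+1}{r^4}\right]\chi=0,\qquad \nu^2=j^2+2jk-uk^2. \tag{24}
$$
At $r\sim1/k$ the omitted terms are of relative order $k^3$. The leading effect of quantum pressure is already contained in $k(\omega)=\omega+O(\omega^3)$.

Let $x=kr$, $s={\rm sgn}\,j$, $\ell=2e^{-\gamma}/k$ and $L=\ln(r/\ell)$, where $\gamma$ is Euler's constant. The Weber–Schafheitlin formula gives the following integrals, the last two for small $x$:
$$
\int_0^\infty\!\frac{J_j^2}{x^3}dx=\frac1{4|j|(j^2-1)},\quad
\int_0^\infty\!\frac{J_1^2}xdx=\frac12,\quad
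\int_x^\infty\!\frac{J_0^2}xdx=-L,\quad
\int_x^\infty\!\frac{J_1^2}{x^3}dx=\frac1{16}-\frac L4. \tag{25}
$$

*Channels $|j|\ge2$.* The near-zone solution grows as $r^{|j|}$, so the core first contributes at order $k^{2|j|}$. The change of Bessel index gives a phase $\frac\pi2(|j|-\nu)$, with
$$
\nu=|j|+sk-\frac{(1+u)k^2}{2|j|}+O(k^3).
$$
Adding the first Born correction from the $r^{-4}$ term, as for an acoustic vortex [13], we find
$$
\delta_j=-\frac{s\pi k}2+\frac{\pi k^2}8\left[\frac{3+2u}{|j|}+\frac2{|j|(j^2-1)}\right]. \tag{26}
$$

*Channel $j=0$.* Differentiating Eq. (5) in $\mu$ gives $\mathcal Kn_\mu=1$. In the near zone, therefore, $\theta\simeq1$ and $\sigma\simeq\omega n_\mu$. The first of Eqs. (14), together with Eq. (7), gives
$$
rn\theta'=-k^2\left[\frac{\rho r^2}2-\frac{E_{\mu\mu}(r)}{2\pi}\right].
$$
Consider $w=r(n\theta'J_0-\rho\,\theta\,\partial_rJ_0)$. It equals $k^2E_{\mu\mu}(r)/2\pi$ in the overlap region and tends to $-2\rho\delta_0/\pi$ at infinity. In the far zone $(rn\theta')'=-k^2r\theta/W''(n)$, so
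$$
w'=\frac{\rho k^2}{2r}\left[(1-2u)J_0^2-J_1^2\right].
$$
Integration with Eq. (25) removes the dependence on the matching radius:
$$
\delta_0=\frac{\pi k^2}4\left[\frac12-\frac{E_{\mu\mu}(\ell)}{\pi\rho}\right]. \tag{27}
$$

*Channels $j=s=\pm1$.* We continue Eq. (15) with terms $\omega^2(\theta_2,\sigma_2)$. They satisfy
$$
\mathcal A\theta_2+\frac s{r^2}\sigma_2=0,\qquad \mathcal K\sigma_2+\frac s{r^2}\theta_2=sr.
$$
Multiply these equations by the zero mode $(1/r,-sn')$, add them, and integrate with $r\,dr$. Only boundary terms remain on the left, and the one from $\mathcal K$ is $O(r^{-2})$. Using Eqs. (6) and (7), for large $r$,
$$
\frac nr(r\theta_2)'=\int_0^rn'r^2dr=\frac{E_\mu(r)}\pi-\frac\rho2. \tag{28}
$$
Define $\lambda=E_\mu(\ell)/\pi\rho$, so that $E_\mu(r)/\pi\rho=\lambda+L$. Then $\theta_2=\frac r2(\lambda+L-1)$. In far-zone variables, the near-zone solution reads
$$
\chi=sx+\frac kx+\frac{kx}2(\lambda+L-1)-\frac{sk^2}{4x}+\cdots. \tag{29}
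$$
The last term comes from the factor $\sqrt{n/\rho}$.

In the far zone, $\chi=\mathcal C(J_\nu-tY_\nu)+O(k^2)$. To leading order, Eq. (29) gives $\mathcal C=2s$ and $t=s\pi k/4$. At the next order we use
$$
J_\nu\simeq\frac x2\left[1+sk(L-1)\right],\qquad Y_1\simeq-\frac2{\pi x}+\frac x\pi\Big(L-\frac12\Big).
$$
On matching the terms proportional to $kx$, the logarithms agree and
$$
\mathcal C=2s\left[1+\frac{sk}2\Big(\lambda+\frac12\Big)\right]. \tag{30}
$$

Now consider the Wronskian $\tilde w=x(J_\nu\partial_x\chi-\chi\,\partial_xJ_\nu)$. At small $x$, Eq. (29) gives $\tilde w=-k-sk^2(L-\frac34)$. Equation (24) gives $\partial_x\tilde w=-4sk^2J_1^2/x^3$. Integrating with Eq. (25), the logarithms again cancel, and
$$
\tilde w(\infty)=-k+\frac{sk^2}2=-\frac2\pi\,\mathcal Ct .
$$
Solving for $t$ and adding $\frac\pi2(1-\nu)$, we obtain
$$
\delta_s=-\frac{s\pi k}4+\frac{\pi k^2}8\left[2u+\frac12-\frac{E_\mu(\ell)}{\pi\rho}\right]. \tag{31}
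$$

*Sum over channels.* We use $\sum_{j\le M}1/j\simeq\ln M+\gamma$ and $\sum_{j\ge2}2/[j(j^2-1)]=1/2$. Equation (17) is evaluated with $\epsilon=k$ and $\epsilon_\mu=uk$. The contributions are:

| Channels | Contribution to $4\,\delta N/k^2$ |
|---|---|
| $j=0$ | $\frac12-E_{\mu\mu}(\ell)/\pi\rho$ |
| $j=\pm1$ | $2u+\frac12-E_\mu(\ell)/\pi\rho$ |
| $2\le\lvert j\rvert\le M$ | $(3+2u)(\ln M+\gamma-1)+\frac12$ |
| $\lvert j\rvert>M$ | $(3+2u)\ln(kR/2M)+\frac52$ |

The auxiliary cutoff $M$ cancels, leaving
$$
\delta N=\frac{k^2}4\left[(3+2u)\ln\frac R\ell+1-\frac{E_\mu(\ell)+E_{\mu\mu}(\ell)}{\pi\rho}\right]. \tag{32}
$$
By Eq. (8), the coefficient of $-\ln\ell$ is $(3+2u)+2(1-u)=5$, whatever the equation of state. Thus
$$
b(\omega)=\frac{\omega^2}4\left[5\ln\frac\omega2+5\gamma+1-\eta\right]. \tag{33}
$$

After the substitution $\sigma\to s\sigma$, Eqs. (14) depend only on $|j|$ and $s\omega$. Each $\delta_j$ is therefore a series in $sk$, with coefficients polynomial in $\ln k$. The cubic terms cancel between $j$ and $-j$, so the error in Eq. (33) is $\omega^4$ times logarithms.

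Finally, $\int n_B\,\omega^2d\omega=2\zeta(3)T^3$, and the average of $\ln\omega$ with this weight is $\ln T+\frac32-\gamma+\zeta'(3)/\zeta(3)$. Substitution in Eq. (1) gives Eq. (2). For the contact gas,
$$
F_c\simeq E_c+\frac52\zeta(3)\,T^3\ln\frac{0.61}T. \tag{34}
$$

Two checks are available. For the contact gas, Eq. (27) vanishes. This agrees with scale invariance, which gives $n_\mu=n+rn'/2$ and hence the free solution $\theta=1-k^2r^2/4$ through this order.

Also, the linear terms of Eqs. (26) and (31) give the transport cross section $\pi^2k/2$, which is Pitaevskii's value [12]. Then $\alpha=\pi^5T^4/30$. To leading order at low temperature, the rate (23) becomes
$$
\Gamma=\frac{\pi^3}{60}\,T^5\,e^{-2F_c/T}(ev)^{2\pi\rho_s/T}, \tag{35}
$$
in units of $mc^2/\hbar\xi^2$.

### B. High temperature and the zero-point energy

We now specialize to the contact gas. Modes with $\omega\gg1$ are particles governed by $h=-\frac12\nabla^2+2gn-1$. The anomalous terms of $H_2$ shift their local energy by $-(gn)^2/2\omega$.

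These modes correspond one to one with the eigenfunctions of $h$. To see this, note that $\delta\Psi\to i\,\delta\Psi$ reverses the sign of the anomalous terms. By convexity, $H_2$ stays positive while those terms are switched off, so no frequency crosses zero.

Weyl's formula therefore counts all the modes, including the precession mode:
$$
1+\delta N=\frac1{2\pi}\int d^2x\left[2g(\rho-n)+\frac{g^2(n^2-\rho^2)}{2\omega}\right]=N_\infty+\frac{1-2N_\infty}{4\omega}, \tag{36}
$$
up to $O(\omega^{-2})$. Here $N_\infty=\ln R+e_0+\frac12$, and we have used Eqs. (7) and (9).

The coefficient of $\ln R$ agrees with Eq. (17), which for this gas is
$$
a=1-\tfrac12(1+\omega^2)^{-1/2}-\tfrac12(1+\omega^2)^{-3/2}.
$$
The remainder is
$$
b(\omega)=b_\infty-\frac{e_0}{2\omega}+O(\omega^{-2}),\qquad b_\infty=e_0-\frac12\simeq0.23. \tag{37}
$$
For $T\gg1$ it follows that $\beta\int n_Bb\,d\omega=b_\infty\ln T+C+O(T^{-1}\ln T)$, with
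$$
C=\int_0^\infty\left[b(\omega)-b_\infty\Theta(\omega-1)\right]\frac{d\omega}\omega. \tag{38}
$$
The integral converges by Eqs. (33) and (37). It contains no parameter, because $g$ scales out of Eqs. (14).

It remains to find $E_c=\pi\rho e_0+E_1$, where $E_1$ is the zero-point energy. Let $N_h$ be the change in the counting function of $h$ caused by the vortex. With an energy cutoff $\omega_c$ and a coupling counterterm $\delta g$,
$$
E_1=\frac12\int_0^{\omega_c}(N_h-1-\delta N)\,d\omega+\frac{\delta g}2\int(n^2-\rho^2)\,d^2x .
$$
The corresponding energy density of the uniform gas is $-\frac{\mu^2}{8\pi}[\ln\frac{2\omega_c}\mu-\frac12]+\frac{\mu^2\delta g}{2g^2}$. We require its $\mu$ derivative to vanish, so that $\rho=\mu/g$ is preserved. This fixes $\delta g=\frac{g^2}{4\pi}(\ln2\omega_c-1)$.

The first two heat-kernel coefficients of $h$ give
$$
\int_0^{\omega_c}N_h\,d\omega=N_\infty(\omega_c-1)+\frac{g^2}\pi\int(n-\rho)^2d^2x=N_\infty(\omega_c-1)+1.
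$$
Since $\int_0^{\omega_c}(1-a)\,d\omega=\frac12(\ln2\omega_c+1)$, all terms in $\ln R$ cancel, as they must. We are left with
$$
E_1=\frac{1-e_0}4-\frac12\lim_{\omega_c\to\infty}\left[\int_0^{\omega_c}(b-b_\infty)\,d\omega+\frac{e_0}2\ln2\omega_c\right]. \tag{39}
$$
By Eq. (37) this is a finite pure number. Hence $E_1/T$ is negligible for $T\gg1$, and Eq. (3) follows.

Equation (3) can be checked against the classical-field description of the gas [20]. There the zero modes give a prefactor proportional to $\rho/T$. The quantum statistics enters only through the Hartree–Fock shift $\delta\mu=-(gT/\pi)\ln T$. This shift multiplies the vortex weight by $e^{-\beta E_\mu\delta\mu}=T^{N_\infty}$. The part independent of $R$ is then $\rho\,T^{e_0-1/2}$, in agreement with Eq. (3).

## VII. Summary and Discussions

We have determined the fluctuation factor that Ref. [14] left as an estimate. Equations (1), (18) and (19) give it at any $T/mc^2$, and Eq. (39) supplies the zero-point part for the contact gas.

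The stability of the unit vortex, the appearance of $\rho_s$, the Landau-level degeneracy and the phonon friction were known. The new results are the finite thermal part of the determinant and its two limits, Eqs. (2) and (3).

In the low-temperature limit the core enters only through the static energy $E$. The coefficient of $T^3\ln T$ is independent of the interaction, and no vortex mass is needed. In the high-temperature limit, which is the one relevant to weakly interacting atomic gases, the whole dependence on temperature and coupling is explicit.

These results hold within Gaussian theory. The remainders in our asymptotic expansions are obtained by power counting, and we do not claim rigorous error bounds. The constants $C$ and $E_1$ are given as convergent integrals, which we have not evaluated numerically. The rates (23) and (35) rely in addition on the dilute, diffusive pair description stated in Sec. V. Close to the BKT transition the Gaussian expansion is no longer controlled, so we make no new prediction for $T_{BKT}$.

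## References

[1] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); P. C. Hohenberg, Phys. Rev. **158**, 383 (1967).

[2] V. L. Berezinskii, Sov. Phys. JETP **32**, 493 (1971); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).

[3] Z. Hadzibabic *et al.*, Nature **441**, 1118 (2006); P. Cladé *et al.*, Phys. Rev. Lett. **102**, 170401 (2009).

[4] S. V. Iordanskii, Sov. Phys. JETP **21**, 467 (1965); J. S. Langer and M. E. Fisher, Phys. Rev. Lett. **19**, 560 (1967); J. S. Langer, Ann. Phys. **54**, 258 (1969).

[5] V. Ambegaokar, B. I. Halperin, D. R. Nelson and E. D. Siggia, Phys. Rev. B **21**, 1806 (1980).

[6] V. L. Ginzburg and L. P. Pitaevskii, Sov. Phys. JETP **7**, 858 (1958); L. P. Pitaevskii, *ibid.* **13**, 451 (1961).

[7] U. Al Khawaja, J. O. Andersen, N. P. Proukakis and H. T. C. Stoof, arXiv:cond-mat/0202085.

[8] M. Smolkin and L. Yung, arXiv:2611.21842.

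[9] K. K. Rajagopal, B. Tanatar, P. Vignolo and M. P. Tosi, arXiv:cond-mat/0408652; L. Giorgetti, I. Carusotto and Y. Castin, arXiv:0705.1226.

[10] A. Lucas and P. Surówka, arXiv:1408.5913.

[11] *Fluctuations of vortex Gibbs measures*, arXiv:2612.24936.

[12] L. P. Pitaevskii, Sov. Phys. JETP **8**, 888 (1959); A. L. Fetter, Phys. Rev. **136**, A1488 (1964); E. B. Sonin, Phys. Rev. B **55**, 485 (1997).

[13] C. Wexler and D. J. Thouless, arXiv:cond-mat/9804118; A. Klein, I. L. Aleiner and O. Agam, arXiv:1403.6538; C. Furtado *et al.*, arXiv:2611.24298.

[14] E. Calzetta, K.-Y. Ho and B. L. Hu, arXiv:0910.4225.

[15] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511. For higher charges see M. del Pino, Y. Liu, M. Musso, J. Wei and W. Yang, arXiv:2608.04976.

[16] E. Beth and G. E. Uhlenbeck, Physica **4**, 915 (1937).

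[17] A. Comtet, Y. Georgelin and S. Ouvry, J. Phys. A **22**, 3917 (1989).

[18] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).

[19] F. D. M. Haldane and Y.-S. Wu, Phys. Rev. Lett. **55**, 2887 (1985).

[20] N. Prokof'ev, O. Ruebenacker and B. Svistunov, Phys. Rev. Lett. **87**, 270402 (2001).
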